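# Linear Eigenvalue Statistics at the Edge of the Circular Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for the mesoscopic linear eigenvalue statistics of real and complex $n\times n$ matrices with i.i.d. entries at every point of the unit circle, on all scales $n^{-a}$ with $0<a<1/2$. This range of scales was previously accessible only inside the unit disk. The limiting variance is the sum of a Dirichlet energy over a half-plane and a squared $\dot H^{1/2}$-norm over its boundary. We also compute the limiting bias. For real matrices, both functionals depend on a parameter that measures the distance to the real axis. In addition, we show that the joint law of the unnormalized log-determinants near the unit circle is universal.

## 1 Introduction

Linear statistics measure how far the spectrum of a random matrix deviates from its limiting density. Let $X$ be an $n\times n$ matrix with centered i.i.d. entries of variance $1/n$. By the circular law, its eigenvalues $\sigma_1,\dots,\sigma_n$ fill the unit disk $\mathbb D$ uniformly. For a smooth test function $f$, the sum

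$$L(f):=\sum_{j=1}^n f(\sigma_j)\tag{1.1}$$

has Gaussian fluctuations of order one. For the complex Ginibre ensemble, this Central Limit Theorem (CLT) was predicted by Forrester [14] and proved by Rider and Virág [19]. The limiting variance is

$$\frac1{4\pi}\int_{\mathbb D}|\nabla f|^2\,d^2z+\frac12\sum_{k\in\mathbb Z}|k|\,|\widehat f(k)|^2,\tag{1.2}$$

where $\widehat f(k)$ are the Fourier coefficients of $f$ on the unit circle. Cipolloni, Erdős and Schröder proved the CLT for general complex [8] and real [7] entries. In that setting the fourth cumulant of the entries also contributes to the variance.

A finer question concerns test functions that live on a *mesoscopic* scale $n^{-1/2}\ll r\ll1$ around a point $z_0$. The error terms in [7, 8] are effective, so those proofs tolerate $r=n^{-a}$ for very small $a$. The full range $0<a<1/2$ was reached in [9] for complex matrices and $z_0$ in the *bulk*, that is, at a fixed distance inside the circle. Extensions to matrix dynamics and to minors, the latter also for real entries, were obtained in [3, 4]. These mesoscopic results again concern the bulk, where the second term of (1.2) does not appear.

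Less is known at the *edge* $|z_0|=1$. Universality on the microscopic scale $r=n^{-1/2}$ was proved in [6]. For the complex Ginibre ensemble, rotationally invariant statistics can be analyzed up to the edge, see for instance [13]. For Coulomb gases, the theorems of [2, 18] treat test functions that meet the boundary on the macroscopic scale. To our knowledge, the mesoscopic CLT at the edge has remained open for i.i.d. matrices, including the real Ginibre ensemble. The proofs in the bulk study the Hermitization of $X-z$ near zero energy, using two-resolvent local laws and coupled Dyson Brownian motions. At $|z|=1$ the density of the Hermitization has a cusp at zero, and the bulk estimates degenerate.

Our main result, Theorem 2.2, establishes the CLT at every point of the unit circle for all $0<a<1/2$, in both symmetry classes. Both terms of (1.2) have counterparts of order one on every such scale. The fourth cumulant disappears, and there is a bias of order one even for complex matrices. For real matrices near $z_0=\pm1$, we find a family of bias and variance functionals indexed by the distance from $z_0$ to the real axis in units of $r$.

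The proof has two parts. The first compares $X$ with a Ginibre matrix (Theorem 2.3). As in [6], we exploit the vanishing of the density at the cusp, which makes most resolvent entries small. On its own, this controls the third order terms of the comparison only for $r\ll n^{-1/3}$. Such terms were treated in [10] by iterated cumulant expansions. We use a symmetry instead: conjugation by a diagonal matrix of signs preserves all determinants and reverses the sign of a third order term. A second comparison, confined to one row and one column, turns this symmetry into a gain of $n^{-1/2}$.

The second part treats the real and complex Ginibre ensembles together, through the Hessenberg recursion for the characteristic polynomial studied by Krishnapur and Virág [16]. We prove an approximate Christoffel–Darboux identity for this recursion (Lemma 6.1). It shows that the recursion has a turning point at step $n(1-|z|^2)$, after which $\log|\det(X-z)|$ accumulates a martingale with explicit covariance. A similar picture holds for tridiagonal models [17]. The non-Gaussian part of the log-determinant is created within about $\sqrt n$ steps of the turning point. Different radii have different turning points, so these parts are orthogonal and average out.

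Section 2 states the results, and Section 3 collects the facts that we quote. In Section 4 we prove the comparison theorem and reduce the CLT to estimates on the recursion. The variance is computed in Section 5. Sections 6 and 7 prove the estimates on the recursion, and Section 8 computes the bias.

## 2 Main Result

**Definition 2.1 (I.i.d. matrices).** Let $X$ be an $n\times n$ matrix whose entries are independent copies of $n^{-1/2}\chi$. The random variable $\chi$ does not depend on $n$, and it is real ($\beta=1$) or complex ($\beta=2$).

**Assumption (A).** We have $\mathbb E\chi=0$ and $\mathbb E|\chi|^2=1$. If $\beta=2$, then also $\mathbb E\chi^2=0$.

**Assumption (B).** All moments of $\chi$ are finite.

We denote by $X^{\mathrm G}$ the Ginibre matrix of the same symmetry class, for which $\chi$ is Gaussian.

Let $\mathbb H:=\{u\in\mathbb C:\operatorname{Re}u<0\}$. For real-valued $g,h\in C_c^2(\mathbb C)$, define

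$$Q(g,h):=\frac1{4\pi}\int_{\mathbb H}\nabla g\cdot\nabla h\,d^2u+\frac1{8\pi^2}\iint_{\mathbb R^2}\frac{(g(ix)-g(iy))(h(ix)-h(iy))}{(x-y)^2}\,dx\,dy.\tag{2.1}$$

Since $-X$ is also an i.i.d. matrix, it suffices to consider edge points $e^{i\theta}$ with $|\theta|\le\pi/2$.

**Theorem 2.2 (Mesoscopic Central Limit Theorem at the Edge).** *Fix $\varepsilon_0>0$ and a real-valued $g\in C_c^2(\mathbb C)$. Let $\theta=\theta(n)\in[-\pi/2,\pi/2]$ and $n^{-1/2+\varepsilon_0}\le r=r(n)\le n^{-\varepsilon_0}$, and set*

$$f(z):=g\big(r^{-1}(e^{-i\theta}z-1)\big).\tag{2.2}$$

*If $\beta=2$, set $\alpha:=\infty$. If $\beta=1$, assume that $\theta/r\to\alpha\in\mathbb R\cup\{\infty\}$, where $\alpha=\infty$ means $|\theta|/r\to\infty$. Then*

$$L(f)-\frac n\pi\int_{\mathbb D}f\,d^2z\ \xrightarrow{\ d\ }\ \mathcal N\big(\mathrm{Bias}_\alpha(g),\mathrm{Var}_\alpha(g)\big),\tag{2.3}$$

*and the expectation of the left-hand side converges to $\mathrm{Bias}_\alpha(g)$. The functionals are as follows.*

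*(i) **Complex matrices, and real matrices away from the real axis.** For $\alpha=\infty$,*

$$\mathrm{Var}_\infty(g)=Q(g,g),\qquad \mathrm{Bias}_\infty(g)=\frac1{8\pi}\int_{\mathbb H}\Delta g\,d^2u.\tag{2.4}$$

*(ii) **Real matrices near the real axis.** For $\alpha\in\mathbb R$, with $g_\alpha(u):=g(\bar u-2i\alpha)$,*

$$\mathrm{Var}_\alpha(g)=Q(g,g)+Q(g,g_\alpha),\tag{2.5}$$

$$\begin{aligned}\mathrm{Bias}_\alpha(g)={}&\mathrm{Bias}_\infty(g)+\frac{g(-i\alpha)}4\\&-\frac1{8\pi}\int_{-\infty}^0\int_{\mathbb R}\frac{g(x+iy-i\alpha)+g(x-iy-i\alpha)-2g(x-i\alpha)}{y^2}\,dy\,dx.\end{aligned}\tag{2.6}$$

The universality in Theorem 2.2 comes from a more general statement. For $\varepsilon\in(0,1/4]$, let

$$\mathcal A:=\{z\in\mathbb C:\ ||z|^2-1|\le n^{-\varepsilon}\}.$$

**Theorem 2.3 (Universality near the Unit Circle).** *Fix $\varepsilon\in(0,1/4]$ and $C_0>0$. Let $\mathcal S(X)$ be one of the following.*

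*(i) **Log-determinants.** $\mathcal S(X)=\sum_{j=1}^m c_j\log|\det(X-z_j)|$, where $z_j\in\mathcal A$, $c_j\in\mathbb R$ and $m+\sum_j|c_j|\le C_0$. We set $\mathcal S(X):=0$ if one of the determinants vanishes.*

*(ii) **Linear statistics.** $\mathcal S(X)=L(f)$, where $f\in C_c^2(\mathbb C)$ is real-valued and supported in $\mathcal A$, with $\|\Delta f\|_{L^1}\le C_0$ and $\|\Delta f\|_{L^\infty}\le n^{C_0}$.*

*Then $\mathbb Ee^{i\mathcal S(X)}=\mathbb Ee^{i\mathcal S(X^{\mathrm G})}+O(n^{-\varepsilon/10})$. In case (ii) we also have $\mathbb E\mathcal S(X)=\mathbb E\mathcal S(X^{\mathrm G})+O(n^{-\varepsilon/10})$.*

If $g$ is supported in $\mathbb H$, then (2.4) reduces to the bulk formulas of [9]. Theorem 2.3 also applies on the microscopic scale considered in [6]. We do not remove the margins $n^{\varepsilon_0}$ in Theorem 2.2.

**Remark 2.4 (The limiting field).** Let $g^*$ equal $g$ on $\overline{\mathbb H}$, and extend it to the right half-plane as the bounded harmonic function with the same boundary values. Then $Q(g,g)=\frac1{4\pi}\int_{\mathbb C}|\nabla g^*|^2$. The centered limit in case (i) is therefore a Gaussian free field conditioned to be harmonic outside $\mathbb H$. By linearity, (2.3) holds jointly for finitely many test functions $g$.

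**Remark 2.5 (From real to complex statistics).** For large $|\alpha|$, the supports of $g$ and $g_\alpha$ are at a distance of order $|\alpha|$. Hence (2.5) and (2.6) differ from (2.4) by $O(\alpha^{-2})$.

## 3 Notations and Preliminaries

### 3.1 Notations

We write $a\lesssim b$ if $a\le Cb$ for large $n$. The constant may depend on the law of $\chi$, on $g$ and on fixed parameters, but not on $n$ or $z$. An event holds *with very high probability* if its complement has probability $O(n^{-D})$ for every $D$. We write $Z\prec\Psi$, or $Z=O_\prec(\Psi)$, if $|Z|\le n^\delta\Psi$ with very high probability for every $\delta>0$, uniformly in all parameters.

Let $\|Z\|_p:=(\mathbb E|Z|^p)^{1/p}$. Suppose that $\Psi\ge n^{-C}$ is deterministic and that $\|Z\|_p\lesssim n^C$ for all $p$. Then $Z\prec\Psi$ is equivalent to $\|Z\|_p\lesssim n^\delta\Psi$ for all $p$ and $\delta>0$. In particular, such estimates can be integrated against measures of bounded mass. We use these facts without further mention.

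Let $\lambda_1\le\dots\le\lambda_n$ be the singular values of $X-z$, and set

$$Y(z):=\log|\det(X-z)|,\qquad Y_\eta(z):=\frac12\sum_j\log(\lambda_j^2+\eta^2).$$

For $f\in C_c^2(\mathbb C)$, Green's formula gives

$$L(f)=\int\varphi(z)Y(z)\,d^2z,\qquad\varphi:=\frac{\Delta f}{2\pi}.\tag{3.1}$$

A *unit Gaussian* is a complex random variable $\xi$ such that $(\operatorname{Re}\xi,\operatorname{Im}\xi)$ is a centered Gaussian vector and $\mathbb E|\xi|^2=1$. Its law is determined by $\mathbb E\xi^2$. In some direction it has variance at least $1/2$, so

$$\sup_{a\in\mathbb C}\mathbb E|a-\xi|^{-1/2}\lesssim1.\tag{3.2}$$

### 3.2 The Hessenberg Model

Successive Householder reflections give the following standard representation.

**Lemma 3.1** (cf. Section 2 of [16])**.** *There is a random unitary matrix $U$ with $Ue_1=e_1$ such that $T:=U^*X^{\mathrm G}U$ has independent entries of the form*

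$$T_{ij}=n^{-1/2}\omega_{ij}\ \ (i\le j),\qquad T_{k+1,k}=b_k>0,\qquad T_{ij}=0\ \ (i>j+1).$$

*The $\omega_{ij}$ are standard real ($\beta=1$) or complex ($\beta=2$) Gaussians, and $\beta nb_k^2$ is chi-squared with $\beta(n-k)$ degrees of freedom.*

Set $t_k:=1-k/n$. Standard properties of the chi-squared law give

$$\max_{k<n}|b_k^2-t_k|\prec n^{-1/2},\qquad\mathbb Eb_k^{-2}\le\frac1{t_k-2/n},\qquad\operatorname{Var}(\log b_k)\lesssim\frac1n,\tag{3.3}$$

where the last two bounds hold for $k\le n/2$.

Let $p_k(z)$ be the characteristic polynomial of the upper left $k\times k$ block of $T$, with $p_0=1$. Put $b_n:=1$ and define

$$q_k:=\frac{p_k}{b_1\cdots b_k},\qquad K_k(z,z'):=\sum_{j=0}^kq_j(z)\overline{q_j(z')},\qquad K_k:=K_k(z,z),\qquad y_k:=\frac{|q_k(z)|^2}{K_k}.$$

The reflected matrix $\widetilde T_{ij}:=T_{n+1-j,n+1-i}$ has the same form, with subdiagonal entries $\widetilde b_k=b_{n-k}$ for $k<n$. Quantities built from $\widetilde T$ carry a tilde, and $\widetilde b_n:=1$.

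A permutation contributes to $\det(z-T)$ only if its cycles are intervals. The interval $[i,j]$ has weight $z\delta_{ij}-T_{ij}b_i\cdots b_{j-1}$. Sorting the terms by the interval that contains $k+1$, we obtain for $0\le k<n$ and $m=n-k-1$

$$\det(z-T)=b_1\cdots b_{n-1}\Big(zq_k\widetilde q_m-n^{-1/2}\sum_{i\le k+1\le j}\omega_{ij}\,q_{i-1}\widetilde q_{n-j}\Big).\tag{3.4}$$

The same expansion of $p_{k+1}$ gives

$$b_{k+1}q_{k+1}=zq_k-n^{-1/2}\vartheta_{k+1},\qquad\vartheta_{k+1}(z):=\sum_{j=0}^k\omega_{j+1,k+1}\,q_j(z).\tag{3.5}$$

Let $\mathcal F_k$ be generated by the first $k$ columns of $T$. Given $\mathcal F_k$, the function $\vartheta_{k+1}$ is centered Gaussian, with

$$\mathbb E[\vartheta_{k+1}(z)\overline{\vartheta_{k+1}(z')}\mid\mathcal F_k]=K_k(z,z'),\qquad\mathbb E[\vartheta_{k+1}(z)\vartheta_{k+1}(z')\mid\mathcal F_k]=\mathbf 1_{\beta=1}K_k(z,\bar z').\tag{3.6}$$

Set $A_{k+1}:=b_{k+1}^2|q_{k+1}|^2/K_k$. This variable is independent of $b_{k+1}$. Given $\mathcal F_k$, we can write

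$$A_{k+1}=|a-n^{-1/2}\xi|^2,\qquad|a|^2=|z|^2y_k,\qquad y_{k+1}=\frac{A_{k+1}}{A_{k+1}+b_{k+1}^2},\tag{3.7}$$

with a unit Gaussian $\xi$. Formulas (3.5)–(3.7) also hold for $\widetilde T$ and its own filtration.

For $|z|\le2$, (3.2) gives $\|\log A_k\|_p\lesssim\log n$, and the same bound holds for $\log b_k$. Since $K_k/K_{k-1}=1+A_k/b_k^2$, we have the crude estimate

$$\|\log K_k\|_p+\|\log|q_k|\|_p+\|\log|p_k|\|_p\lesssim n\log n.\tag{3.8}$$

### 3.3 Local Law for the Resolvent

Call a matrix $W$ *admissible* if its entries are independent and each is distributed as $n^{-1/2}\chi$, as $-n^{-1/2}\chi$, or as an entry of $X^{\mathrm G}$. Define

$$G(\eta):=(H^z-i\eta)^{-1},\qquad H^z:=\begin{pmatrix}0&W-z\\(W-z)^*&0\end{pmatrix}.$$

With $\kappa:=1-|z|^2$, set

$$\rho:=\begin{cases}\kappa^{1/2}+\eta^{1/3},&\kappa\ge0,\\ \eta/(|\kappa|+\eta^{2/3}),&\kappa<0,\end{cases}\qquad\eta_{\mathrm f}:=\begin{cases}n^{-1}\kappa^{-1/2},&\kappa>n^{-1/2},\\ n^{-3/4},&|\kappa|\le n^{-1/2},\\ n^{-2/3}|\kappa|^{1/6},&\kappa<-n^{-1/2}.\end{cases}$$

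**Theorem 3.2** (Theorem 5.2 and Lemma 3.3 in [1])**.** *There is a deterministic matrix $\Pi=\Pi^z(\eta)$ of bounded norm, whose four blocks are multiples of the identity and whose diagonal entries are $O(\rho)$, with the following property. For every $\delta>0$,*

$$\max_{i,j}|G_{ij}(\eta)-\Pi_{ij}|\prec\sqrt{\frac\rho{n\eta}}+\frac1{n\eta},$$

*uniformly in admissible $W$, $z\in\mathcal A$ and $n^\delta\eta_{\mathrm f}\le\eta\le1$.*

We work at the smaller scale $\eta_0:=n^{-1+\varepsilon/4}$, where we need the bound

$$|G_{ij}(\eta)|\prec n^{-\varepsilon/4}+\mathbf 1_{|i-j|=n},\qquad z\in\mathcal A,\quad\eta\in\{\eta_0,2\eta_0\}.\tag{3.9}$$

It follows by the monotonicity argument of Appendix A in [6]. At $\eta_1:=n^\delta\eta_{\mathrm f}\ge2\eta_0$ we have $n\eta_1\rho\lesssim n^{2\delta}$, so $|G_{ij}(\eta_1)|\prec n^{2\delta}/(n\eta_1)+\mathbf 1_{|i-j|=n}$. The function $\eta\operatorname{Im}G_{ii}(\eta)$ is non-decreasing. Hence, simultaneously for all $\eta\le\eta_1$,

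$$|\partial_\eta G_{ij}|\le\eta^{-1}(\operatorname{Im}G_{ii}\operatorname{Im}G_{jj})^{1/2}\prec\frac{n^{2\delta}}{n\eta^2}.$$

Integrating in $\eta$ gives (3.9), since $\delta$ is arbitrary.

We also use a crude bound on the least singular value.

**Theorem 3.3** (Theorem 2.1 in [21])**.** *For every $D>0$ there is $B>0$ such that $\mathbb P(\lambda_1\le n^{-B})\lesssim n^{-D}$, uniformly in $|z|\le2$.*

## 4 Proof of the Main Result

Set $\gamma:=\varepsilon/10$ and $w:=n^{1/2+\gamma}$. For $z\in\mathcal A$, define the turning point $k_z$ and the endpoints $k_\pm=k_\pm(z)$ of a window around it by

$$k_z:=n(1-|z|^2),\qquad k_+:=\max\{0,\lceil k_z+w\rceil\},\qquad k_-:=\lfloor k_z-w\rfloor\,\mathbf 1_{k_z\ge2w}.$$

Note that $k_+\lesssim n^{1-\varepsilon}$. We also set

$$s_k=s_k(z):=|z|^2-t_k=\frac{k-k_z}n,\qquad\Gamma_n(z,z'):=-\log\Big|1-\frac{t_{k_*}}{z\bar z'}\Big|,\qquad k_*:=\max\{k_+(z),k_+(z')\}.$$

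Whenever $f$ is the function (2.2), we take $\varepsilon:=\varepsilon_0/2$, so that $\operatorname{supp}f\subset\mathcal A$ for large $n$. With $\varphi$ as in (3.1), define

$$V(f):=\frac12\iint\varphi(z)\varphi(z')\big(\Gamma_n(z,z')+\mathbf 1_{\beta=1}\Gamma_n(z,\bar z')\big)\,d^2z\,d^2z'.\tag{4.1}$$

The next two propositions concern $X=X^{\mathrm G}$, under the assumptions of Theorem 2.2.

**Proposition 4.1.** *If $V(f)$ stays bounded, then for every fixed $t\in\mathbb R$,*

$$\mathbb E\exp\big(it(L(f)-\mathbb EL(f))\big)=\exp\big(-t^2V(f)/2\big)+o(1).$$

**Proposition 4.2.** *As $n\to\infty$,*

$$V(f)\to\mathrm{Var}_\alpha(g),\tag{4.2}$$

$$\mathbb EL(f)-\frac n\pi\int_{\mathbb D}f\,d^2z\to\mathrm{Bias}_\alpha(g).\tag{4.3}$$

Proposition 4.1 is proved in Section 4.2, and Proposition 4.2 in Sections 5 and 8.

*Proof of Theorem 2.2.* The two propositions and Lévy's continuity theorem prove the theorem for $X^{\mathrm G}$. We have $\|\Delta f\|_{L^1}=\|\Delta g\|_{L^1}$ and $\|\Delta f\|_{L^\infty}\lesssim n$. Theorem 2.3(ii), applied to $tf$ for each fixed $t$, transfers the characteristic function and the expectation to $X$. ∎

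### 4.1 Green Function Comparison. Proof of Theorem 2.3

We need two lemmas. In the first, $Y_\eta$ is regarded as a function of the matrix.

**Lemma 4.3.** *Let $\eta\in\{\eta_0,2\eta_0\}$, and let $\mu$ be a real signed measure on $\mathcal A$ of total variation $O(1)$. Put $S:=\int Y_\eta\,d\mu$, and let $\Phi$ be either $S$ or $e^{iS}$. Then*

$$|\mathbb E\Phi(X)-\mathbb E\Phi(X^{\mathrm G})|\lesssim n^{-\varepsilon/5}.$$

**Lemma 4.4.** *Uniformly in $z\in\mathcal A$ and $x\ge1$,*

$$\mathbb P\big(\|(X^{\mathrm G}-z)^{-1}e_1\|^2\ge n/x\big)\lesssim(n^{-\varepsilon}x)^{1/4}.$$

Lemma 4.4 is proved in Section 6. For $|z|^2\le1+Cn^{-1/2}$, sharp bounds on the least singular value were obtained in [5]. We need only a weak bound, but on all of $\mathcal A$.

*Proof of Theorem 2.3.* We show that $Y$ can be replaced by $Y_{\eta_0}$. As in [6], we first bound the number of small singular values for $X^{\mathrm G}$ and then transfer the bound. By (3.9),

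$$\mathcal Z:=\sum_j\frac{\eta_0^2}{\lambda_j^2+\eta_0^2}=\eta_0\sum_{a\le n}\operatorname{Im}G_{aa}(\eta_0)\prec1.$$

Consider $X^{\mathrm G}$ and let $R:=(X^{\mathrm G}-z)^{-1}$, so that $\mathcal Z\le\eta_0^2\|R\|_{\mathrm{HS}}^2$. Following [20], let $e$ be an independent uniform vector on the real ($\beta=1$) or complex ($\beta=2$) unit sphere. Given $R$, the variable $n\|Re\|^2$ has mean $\|R\|_{\mathrm{HS}}^2$ and second moment $O(\|R\|_{\mathrm{HS}}^4)$. By the Paley–Zygmund inequality, it exceeds half its mean with probability bounded away from zero. By invariance, $\|Re\|$ has the law of $\|Re_1\|$. Lemma 4.4 now gives, for any $\delta>0$,

$$\mathbb E\mathcal Z\lesssim n^\delta\,\mathbb E\min\{1,n\eta_0^2\|Re_1\|^2\}+n^{-1}\lesssim n^\delta\int_0^1(n^{-\varepsilon/2}/t)^{1/4}\,dt+n^{-1}.$$

Thus $\mathbb E\mathcal Z\lesssim n^{-\varepsilon/9}$ for $X^{\mathrm G}$. Since $\mathcal Z/2\le Y_{2\eta_0}-Y_{\eta_0}\le3\mathcal Z/2$, Lemma 4.3 with $\Phi=S$ gives the same bound for $X$.

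The inequality $\log(1+x)\le(1+\log(1+x))\frac x{1+x}$ shows that $0\le Y_{\eta_0}-Y\lesssim\mathcal Z\log n$ on $\{\lambda_1>n^{-B}\}$. Therefore, for every fixed $B$,

$$\mathbb E\big[|Y_{\eta_0}(z)-Y(z)|\,\mathbf 1_{\lambda_1>n^{-B}}\big]\lesssim n^{-\varepsilon/10},\qquad z\in\mathcal A.\tag{4.4}$$

Case (i) follows from (4.4), Theorem 3.3 and Lemma 4.3.

For case (ii), write $Y(z)=\sum_j\log|z-\sigma_j|$. The logarithm is locally square integrable and $\mathbb E\|X\|^2\le n$, so $\int_{|z|\le2}\mathbb E|Y_{\eta_0}-Y|^2\,d^2z\le n^C$. By Cauchy–Schwarz and Theorem 3.3, the event $\{\lambda_1\le n^{-B}\}$ contributes $O(n^{-1})$ to $\int|\varphi|\,\mathbb E|Y_{\eta_0}-Y|$ once $B$ is large. Hence

$$\mathbb E\Big|L(f)-\int\varphi\,Y_{\eta_0}\,d^2z\Big|\lesssim n^{-\varepsilon/10}$$

for both matrices. Lemma 4.3 with $d\mu=\varphi\,d^2z$ completes the proof. ∎

*Proof of Lemma 4.3.* We use the Lindeberg replacement method, as in [22].

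**Step 1: derivatives.** For a position $e=(a,b)$, let $\partial_e^m$ denote any partial derivative of order $m$ in the real and imaginary parts of that entry. Let $W$ be admissible and let $e'=(a',b')$ be a second position. Let $\mathcal W$ be the set of matrices obtained from $W$ by multiplying the entries at $e$ and $e'$ by numbers in $[-1,1]$. We claim that, for $1\le m\le4$ and $0\le m'\le3$,

$$\sup_{\mathcal W}|\partial_{e'}^{m'}\partial_e^m\Phi|\prec n^{-\varepsilon/4}+\mathbf 1_{b\in\{a,a'\}}.\tag{4.5}$$

Passing from $W$ to an element of $\mathcal W$ changes at most four entries of $H^z$, each by $O_\prec(n^{-1/2})$. By the resolvent identity, (3.9) therefore holds simultaneously on all of $\mathcal W$.

A first derivative at $e$ acts by $\partial Y_\eta=\frac12\operatorname{Re}\operatorname{Tr}GE$ and $\partial G=-GEG$, where $E$ is supported on the positions $(a,n+b)$ and $(n+b,a)$. Thus each derivative of $Y_\eta$ is the real part of a bounded linear combination of products of resolvent entries, with indices in $\{a,a',n+b,n+b'\}$. All these products are $O_\prec(1)$.

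If the derivative involves $e$, then each product has a factor with the index $n+b$. If moreover $b\notin\{a,a'\}$, the other index of that factor differs from $b$, and the factor is $O_\prec(n^{-\varepsilon/4})$. Integration against $\mu$ and the chain rule give (4.5). Since $\|G\|\le n$, all the derivatives in (4.5) are also bounded deterministically by $n^C$.

**Step 2: the third derivative.** Let $e=(a,b)$ with $a\ne b$. Let $W^\circ$ be an admissible matrix whose entry at $e$ has been set to zero. We claim that

$$|\mathbb E\,\partial_e^3\Phi(W^\circ)|\lesssim n^{-1/2-\varepsilon/5}.\tag{4.6}$$

Let $J$ be the diagonal matrix with $J_{aa}=-1$ and all other diagonal entries equal to $1$. Then $\Phi(JWJ)=\Phi(W)$ for every matrix $W$, while $(JWJ)_{ab}=-W_{ab}$. Differentiating three times gives $(\partial_e^3\Phi)(JWJ)=-(\partial_e^3\Phi)(W)$. Hence

$$2\,\mathbb E\,\partial_e^3\Phi(W^\circ)=\mathbb E(\partial_e^3\Phi)(W^\circ)-\mathbb E(\partial_e^3\Phi)(JW^\circ J).$$

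We pass from $W^\circ$ to $JW^\circ J$ by reversing, one at a time, the signs of $2n-3$ entries in row $a$ and column $a$. At such a position $e'$, expand $\partial_e^3\Phi$ to second order in that entry around zero. The even terms do not change, and the linear term has mean zero by independence. Only the cubic remainder is left.

By (4.5), its expectation is $O(n^{-3/2-\varepsilon/5})$ unless $e'=(b,a)$. At that single position it is $O(n^{-1})$. Summing over $e'$ proves (4.6).

**Step 3: replacement.** Replace the entries of $X$ by those of an independent $X^{\mathrm G}$, one at a time, and expand $\Phi$ around zero in the entry being replaced. The terms of order at most two have equal expectations by Assumption (A).

At a diagonal position, the cubic remainder is $O(n^{-3/2+\delta})$ by (4.5). At an off-diagonal position, the cubic terms contribute $O(n^{-3/2}\cdot n^{-1/2-\varepsilon/5})$ by (4.6), and the quartic remainder is $O(n^{-2-\varepsilon/5})$ by (4.5) with $e'=e$. Summing over all positions proves the lemma. ∎

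### 4.2 Martingale Approximation. Proof of Proposition 4.1

From now on $X=X^{\mathrm G}$, so that $Y=\log|p_n|$. Define

$$M_k(z):=\mathbb E[Y(z)\mid\mathcal F_k],\qquad\zeta_{k+1}(z):=\frac{\vartheta_{k+1}(z)}{\sqrt n\,z\,q_k(z)}\,\mathbf 1\{k\ge k_+,\ y_k\ge s_k/2\},$$

and set $\Sigma_k(z,z'):=\mathbb E[\zeta_{k+1}(z)\overline{\zeta_{k+1}(z')}\mid\mathcal F_k]$. Sums over $k$ run from $0$ to $n-1$ unless indicated otherwise. The next lemma is proved in Section 7.

**Lemma 4.5.** *Uniformly in $z,z'\in\mathcal A$,*

$$\|M_{k_-}-M_0\|_1\lesssim n^{-\gamma/4}+\Big(\frac w{n|\operatorname{Im}z|}\Big)^{1/4},\tag{4.7}$$

$$\|M_{k_+}-M_{k_-}\|_2\lesssim n^{2\gamma},\tag{4.8}$$

$$\Big\|Y-M_{k_+}+\operatorname{Re}\sum_k\zeta_{k+1}\Big\|_2\lesssim n^{-\gamma/2},\tag{4.9}$$

$$\Big\|\operatorname{Re}\sum_k\Sigma_k(z,z')-\Gamma_n(z,z')\Big\|_1\lesssim n^{-\gamma/2}.\tag{4.10}$$

*Proof of Proposition 4.1.* The function $\varphi$ is $O(r^{-2})$ and is supported in a disk of radius $O(r)$. By (3.1),

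$$L(f)-\mathbb EL(f)=\int\varphi\,(M_{k_-}-M_0)+\int\varphi\,(M_{k_+}-M_{k_-})+\int\varphi\,(Y-M_{k_+}).\tag{4.11}$$

We have $\int|\varphi|\,|\operatorname{Im}z|^{-1/4}\lesssim r^{-1/4}$ and $w/(nr)\le n^{\gamma-\varepsilon}$. By (4.7), the first term of (4.11) tends to zero in $L^1$.

If $|k_z-k_{z'}|>4w$, the intervals $(k_-,k_+]$ belonging to $z$ and $z'$ are disjoint. The corresponding martingale increments are then orthogonal. For fixed $z$, the remaining points $z'\in\operatorname{supp}f$ form a set of area $O(rw/n)$. By (4.8), the second term of (4.11) has second moment at most

$$Cn^{4\gamma}\frac w{nr}\lesssim n^{5\gamma-\varepsilon}=n^{-\varepsilon/2}.$$

By (4.9), the third term equals $\sum_kD_{k+1}$ up to an error that vanishes in $L^2$, where $D_{k+1}:=-\operatorname{Re}\int\varphi\,\zeta_{k+1}$. Given $\mathcal F_k$, the variable $D_{k+1}$ is centered Gaussian. By (3.6), its conditional variance is

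$$v_k=\frac12\operatorname{Re}\iint\varphi(z)\varphi(z')\big(\Sigma_k(z,z')+\mathbf 1_{\beta=1}\Sigma_k(z,\bar z')\big)\,d^2z\,d^2z'.$$

Thus $\sum_kv_k-V(f)\to0$ in $L^1$ by (4.10).

Let $\iota_k:=\mathbf 1\{v_0+\dots+v_k\le V(f)+1\}$, which is $\mathcal F_k$-measurable. Successive conditioning gives

$$\mathbb E\exp\Big(it\sum_k\iota_kD_{k+1}+\frac{t^2}2\sum_k\iota_kv_k\Big)=1.$$

The sum $\sum_k\iota_kv_k$ is bounded, and with probability tending to one all $\iota_k$ equal $1$. The proposition follows by bounded convergence. ∎

## 5 Computation of the Variance

*Proof of (4.2).* Write $z=e^{i\theta}(1+ru)$ and $z'=e^{i\theta}(1+ru')$, so that $\varphi(z)\,d^2z=(2\pi)^{-1}\Delta g(u)\,d^2u$. We have $t_{k_*}=\min\{1,|z|^2,|z'|^2\}+O(w/n)$ and $w/n=o(r)$. Hence, uniformly for bounded $u$ and $u'$,

$$r^{-1}(z\bar z'-t_{k_*})\to u+\bar u'-2\min\{0,\operatorname{Re}u,\operatorname{Re}u'\}.$$

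The modulus of the left-hand side is bounded above. It is bounded below by the modulus of its imaginary part,

$$|(1+r\operatorname{Re}u')\operatorname{Im}u-(1+r\operatorname{Re}u)\operatorname{Im}u'|,$$

whose logarithm is locally square integrable, uniformly in $r$. Therefore $\Gamma_n(z,z')+\log r$ converges in $L^1_{\mathrm{loc}}$ to

$$\Gamma(u,u'):=-\log|u-u'|-\mathbf 1\{\operatorname{Re}u>0,\ \operatorname{Re}u'>0\}\log\frac{|u+\bar u'|}{|u-u'|}.$$

The constant $\log r$ does not contribute to (4.1), because $\int\Delta g=0$.

The last logarithm is $2\pi$ times the Dirichlet Green function of the right half-plane. With $h^*$ as in Remark 2.4, it follows that for $h\in C_c^2(\mathbb C)$

$$\frac1{2\pi}\int\Gamma(u,u')\Delta h(u')\,d^2u'=-h(u)+\big(h(u)-h^*(u)\big)=-h^*(u).$$

Integration by parts gives

$$\frac1{8\pi^2}\iint\Delta g(u)\,\Delta h(u')\,\Gamma(u,u')\,d^2u\,d^2u'=\frac1{4\pi}\int_{\mathbb C}\nabla g\cdot\nabla h^*=\frac1{4\pi}\int_{\mathbb C}\nabla g^*\cdot\nabla h^*=Q(g,h).\tag{5.1}$$

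The second equality holds because $g-g^*$ vanishes on $\overline{\mathbb H}$ and $h^*$ is harmonic elsewhere. The third is Douglas' formula for the Dirichlet energy of a harmonic extension. So the first term of (4.1) converges to $Q(g,g)$.

It remains to treat the second term when $\beta=1$. If $\alpha\in\mathbb R$, we substitute $z'\mapsto\bar z'$. As a function of $u'$,

$$f(\bar z')=g\big(e^{-2i\theta}\bar u'+r^{-1}(e^{-2i\theta}-1)\big)$$

converges in $C^2$ to $g_\alpha(u')$, with uniformly bounded supports. By (5.1), the second term converges to $Q(g,g_\alpha)$.

If $\alpha=\infty$, then $|zz'-t_{k_*}|=2|\sin\theta|(1+o(1))$ uniformly for $z,z'\in\operatorname{supp}f$. Hence $\Gamma_n(z,\bar z')$ is constant up to $o(1)$, and the second term tends to zero. ∎

## 6 Estimates for the Hessenberg Recursion

The following approximate Christoffel–Darboux identity controls the recursion on both sides of the turning point.

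**Lemma 6.1.** *Uniformly in $z,z'\in\mathcal A$ and $0\le k<n$,*

$$(t_k-z\bar z')K_k(z,z')+z\bar z'\,q_k(z)\overline{q_k(z')}=1+O_\prec\Big(n^{-1/2}\sqrt{K_k(z,z)K_k(z',z')}\Big).\tag{6.1}$$

*In particular,*

$$|z|^2y_k=s_k+K_k^{-1}+O_\prec(n^{-1/2}).\tag{6.2}$$

*Proof.* A prime denotes evaluation at $z'$. Let $I_k$ be the left-hand side of (6.1). Then $I_0=1$ and

$$I_j-I_{j-1}=t_jq_j\overline{q_j'}-z\bar z'\,q_{j-1}\overline{q_{j-1}'}-n^{-1}K_{j-1}(z,z').$$

By (3.5), this equals $(t_j-b_j^2)q_j\overline{q_j'}+\Xi_j$, where

$$\Xi_j:=-n^{-1/2}\big(zq_{j-1}\overline{\vartheta_j'}+\vartheta_j\overline{z'q_{j-1}'}\big)+n^{-1}\big(\vartheta_j\overline{\vartheta_j'}-K_{j-1}(z,z')\big).$$

By (3.3) and Cauchy–Schwarz, the sum of the terms $(t_j-b_j^2)q_j\overline{q_j'}$ over $j\le k$ obeys the bound in (6.1).

By (3.6), the $\Xi_j$ are martingale differences. Their conditional $L^p$ norms are $O(d_j)$, where

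$$d_j^2:=n^{-1}\big(|q_{j-1}|^2K_{j-1}'+|q_{j-1}'|^2K_{j-1}\big)+n^{-2}K_{j-1}K_{j-1}'.$$

Since $K_j$ and $K_j'$ increase with $j$, we have $\sum_{j\le l}d_j^2\le3K_{l-1}K_{l-1}'/n$ for every $l\le n$. For each integer $m\ge0$, the Burkholder–Rosenthal inequality therefore gives

$$\Big\|\sum_{j\le k}\Xi_j\,\mathbf 1\{K_{j-1}K_{j-1}'\le4^m\}\Big\|_p\lesssim2^mn^{-1/2}.$$

By a union bound, these sums are $O_\prec(2^mn^{-1/2})$ simultaneously for all $m\le n^2$.

Choose the least $m\ge0$ with $K_kK_k'\le4^m$. By (3.8), $m\le n^2$ with very high probability. For this $m$ all the indicators equal one, and $4^m\le4K_kK_k'$ because $K_kK_k'\ge1$. This proves (6.1). Setting $z'=z$ and dividing by $K_k$ gives (6.2). ∎

*Proof of Lemma 4.4.* The recursion (3.5) for $\widetilde T$ says that

$$(z-T)(\widetilde q_{n-1},\dots,\widetilde q_0)^{\mathsf T}=\widetilde q_ne_1.$$

Since $Ue_1=e_1$, we obtain $\|(X^{\mathrm G}-z)^{-1}e_1\|^2=1/\widetilde A_n$. Put $\nu:=n^{-\varepsilon}$ and $\mathcal L_m(x):=\mathbb E\exp(-n\widetilde A_m/x)$. By Markov's inequality, it suffices to prove $\mathcal L_n(x)\lesssim(\nu x)^{1/4}$ for $1\le x\le1/(3\nu)$.

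Let $\xi$ be a unit Gaussian whose covariance matrix has eigenvalues $\mu_1,\mu_2$, so that $\mu_1+\mu_2=1$. Let $a_1,a_2$ be the coordinates of $a\in\mathbb C$ in the corresponding eigenbasis. Then

$$\mathbb Ee^{-n|a-n^{-1/2}\xi|^2/x}=\prod_{l=1}^2\Big(\frac x{x+2\mu_l}\Big)^{1/2}e^{-na_l^2/(x+2\mu_l)}\le\Big(\frac x{x+2}\Big)^{1/2}e^{-n|a|^2/(x+2)}.\tag{6.3}$$

With very high probability, $\widetilde b_m^2\le1+\nu$ for all $m$. On this event, (3.7) gives $|z|^2\widetilde y_m\ge(1-3\nu)\min\{\widetilde A_m,\nu\}$. For $x+4\le2/(3\nu)$ we also have

$$\frac{1-3\nu}{x+2}\ge\frac1{x+4},\qquad\Big(\frac x{x+2}\Big)^{1/2}\le\Big(\frac x{x+4}\Big)^{1/4},\qquad\frac{n\nu}{x+4}\ge n^{1/2}.$$

Combining these facts with (3.7) and (6.3) yields

$$\mathcal L_{m+1}(x)\le\Big(\frac x{x+4}\Big)^{1/4}\mathcal L_m(x+4)+O(n^{-2}).$$

Iterate this bound $l:=\lfloor1/(12\nu)\rfloor$ times. The product telescopes, so

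$$\mathcal L_n(x)\le\Big(\frac x{x+4l}\Big)^{1/4}+O(n^{-1})\lesssim(\nu x)^{1/4}.\qquad∎$$

## 7 Proof of Lemma 4.5

We treat the steps after, near and before the turning point in that order. Exceptional events of negligible probability are handled by (3.8).

### 7.1 After the Turning Point

For $k\ge k_+$ we have $s_k\ge w/n$. By (6.2), with very high probability,

$$y_k\ge\tfrac12(s_k+K_k^{-1}),\qquad|q_k|^2\ge\tfrac12(1+s_kK_k),\qquad k_+\le k<n.\tag{7.1}$$

In particular, the indicator in the definition of $\zeta_{k+1}$ equals one for all these $k$. Since $K_{k-1}=(1-y_k)K_k$, we also get $K_k\ge\exp((k-k_+)w/(2n))$. Thus $|q_k|^2\ge1/2$ for $k\ge k_+$, and $|q_k|^2\ge n$ for $k\ge k_++\sqrt n$.

*Proof of (4.10).* We have $\Sigma_k(z,z')=0$ for $k<k_*$. For $k\ge k_*$, put $s_k^*:=\min\{s_k(z),s_k(z')\}$. Then

$$|z\bar z'-t_k|\ge s_k^*\ge(w+k-k_*)/n.$$

By (3.6), (6.1) and (7.1), with very high probability,

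$$\Sigma_k(z,z')=\frac{K_k(z,z')}{nz\bar z'\,q_k(z)\overline{q_k(z')}}=\frac1{n(z\bar z'-t_k)}\Big(1+O_\prec\Big(\frac1{|q_k(z)q_k(z')|}+\frac1{\sqrt n\,s_k^*}\Big)\Big).$$

The error terms sum to $O_\prec(\sqrt n/w)=O_\prec(n^{-\gamma})$. For the first of them, this follows by splitting the sum at $k_*+\sqrt n$. The main terms form a Riemann sum:

$$\operatorname{Re}\sum_{k=k_*}^{n-1}\frac1{n(z\bar z'-t_k)}=\operatorname{Re}\int_0^{t_{k_*}}\frac{dt}{z\bar z'-t}+O(w^{-1})=\Gamma_n(z,z')+O(w^{-1}).$$

We have shown that

$$\operatorname{Re}\sum_k\Sigma_k(z,z')=\Gamma_n(z,z')+O_\prec(n^{-\gamma}).\tag{7.2}$$

The cutoff in $\zeta_{k+1}$ ensures that $\Sigma_k(z,z)\lesssim(k-k_z)^{-1}$ for $k\ge k_+$, deterministically. Hence $\sum_k|\Sigma_k(z,z')|\lesssim\log n$, and (7.2) implies (4.10). ∎

*Proof of (4.9).* On the event (7.1), the recursion reads $p_{k+1}=zp_k(1-\zeta_{k+1})$ for $k\ge k_+$. Expand

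$$\log|1-\zeta|=-\operatorname{Re}\zeta-\tfrac12\operatorname{Re}\zeta^2+O(|\zeta|^3).$$

We have $\|\zeta_{k+1}\|_p\lesssim(k-k_z)^{-1/2}$. So the cubic terms sum to $O_\prec(w^{-1/2})$, and Burkholder's inequality gives

$$\sum_k\big(\zeta_{k+1}^2-\mathbb E[\zeta_{k+1}^2\mid\mathcal F_k]\big)=O_\prec(w^{-1/2}).$$

Moreover, $\mathbb E[\zeta_{k+1}^2\mid\mathcal F_k]=\mathbf 1_{\beta=1}\Sigma_k(z,\bar z)$. Using (7.2), we obtain

$$Y=\log|p_{k_+}|+c(z)-\operatorname{Re}\sum_k\zeta_{k+1}+O_\prec(n^{-\gamma}),\tag{7.3}$$

where $c(z):=(n-k_+)\log|z|-\frac12\mathbf 1_{\beta=1}\Gamma_n(z,\bar z)$ is deterministic. By (3.8), the error in (7.3) is $O(n^{-\gamma/2})$ in $L^2$. Conditioning on $\mathcal F_{k_+}$ gives

$$\big\|M_{k_+}-\log|p_{k_+}|-c(z)\big\|_2\lesssim n^{-\gamma/2}.\tag{7.4}$$

Together, (7.3) and (7.4) prove (4.9). ∎

### 7.2 Near the Turning Point

*Proof of (4.8).* We may assume that $k_+>0$. By (6.2), with very high probability,

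$$K_k-K_{k-1}=y_kK_k\le2+2(s_k+w/n)_+K_k,\qquad1\le k\le k_+.$$

The positive part is at most $3w/n$, and it is non-zero for at most $2w+2$ of these indices. Hence $K_{k_+}\le(2n+1)e^{Cw^2/n}$. Since $1/2\le|q_{k_+}|^2\le K_{k_+}$ with very high probability, we get $\|\log|q_{k_+}|\|_2\lesssim n^{2\gamma}$.

By (3.3), the difference $\log|p_{k_+}|-\log|q_{k_+}|=\sum_{j\le k_+}\log b_j$ has variance $O(1)$. Now (7.4) gives

$$\|M_{k_+}-M_{k_-}\|_2^2\le\operatorname{Var}M_{k_+}\lesssim n^{4\gamma}.\qquad∎$$

### 7.3 Before the Turning Point

*Proof of (4.7).* We may assume that $k_z\ge2w$. Put $k:=k_-$ and $m:=n-k-1$, so that $w/n\le-s_k\le(w+1)/n$.

We first show that

$$\mathbb Ey_k+\mathbb E\widetilde y_m\lesssim w^{-1}.\tag{7.5}$$

For $|j-k|\le w/3$ we have $t_j-2/n\ge|z|^2+w/(3n)$. Since $y_j\le A_j/b_j^2$, (3.3) and (3.7) give

$$\mathbb Ey_j\le\frac{|z|^2\,\mathbb Ey_{j-1}+1/n}{|z|^2+w/(3n)}\le\Big(1-\frac w{3n}\Big)\mathbb Ey_{j-1}+\frac2n.$$

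Iterating over the $\lfloor w/3\rfloor$ steps that end at $k$, and using $y_j\le1$, we obtain $\mathbb Ey_k\le e^{-cn^{2\gamma}}+6/w$. The $\lfloor w/3\rfloor$ steps of the reflected recursion that end at $m$ use the variables $b_j$ with $k<j\le k+w/3$. So the same argument bounds $\mathbb E\widetilde y_m$, and (7.5) follows.

Next we use (3.4). The vector $(q_0,\dots,q_k)$ is $\mathcal F_k$-measurable. The vector $(\widetilde q_0,\dots,\widetilde q_m)$ depends only on the last $m$ rows of $T$, and it is independent of $\mathcal F_k$. The Gaussians $\omega_{ij}$ in (3.4) are independent of both. Therefore

$$Y=\sum_{j<n}\log b_j+\tfrac12\log K_k+\tfrac12\log\widetilde K_m-\tfrac12\log n+\log|a-\xi|,$$

where $a:=\sqrt n\,zq_k\widetilde q_m(K_k\widetilde K_m)^{-1/2}$. Given $\mathcal F_k$ and the last $m$ rows, $\xi$ is a unit Gaussian. Denote the conditional expectation of $\xi^2$ by $\tau$. Then

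$$|a|^2=n|z|^2y_k\widetilde y_m,\qquad|\tau|\le\mathbf 1_{\beta=1}\frac{|K_k(z,\bar z)|}{K_k}.$$

Let $\psi(a,\tau):=\mathbb E\log|a-\xi_\tau|$, where $\xi_\tau$ is a unit Gaussian with $\mathbb E\xi_\tau^2=\tau$. Up to a deterministic constant, $M_k$ equals

$$\sum_{j\le k}(\log b_j-\mathbb E\log b_j)+\tfrac12\log(|s_k|K_k)+\mathbb E[\psi(a,\tau)-\psi(0,0)\mid\mathcal F_k].\tag{7.6}$$

It suffices to bound these three terms in $L^1$.

The first term is $O(n^{-\varepsilon/2})$ by (3.3).

For the second, (6.2) gives

$$\frac1{|s_k|K_k}=1+\frac{|z|^2y_k}{|s_k|}+O_\prec(n^{-\gamma}).$$

By (7.5), $\mathbb Ey_k/|s_k|\lesssim n^{-2\gamma}$. Hence the second term is $O(n^{-\gamma/2})$ in $L^1$.

For the third, couple $\xi_\tau$ and $\xi_0$ along their principal axes, so that $\|\xi_\tau-\xi_0\|_2\lesssim|\tau|$. We have

$$\big|\log|x|-\log|x'|\big|\le4\Big(\frac{|x-x'|}{\min\{|x|,|x'|\}}\Big)^{1/4}.$$

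Cauchy–Schwarz and (3.2) then give $|\psi(a,\tau)-\psi(0,0)|\lesssim(|a|+|\tau|)^{1/4}$.

By (7.5) and independence, $\mathbb E|a|^2\lesssim n/w^2=n^{-2\gamma}$. If $\beta=1$, apply (6.1) with $z'=\bar z$, and then (6.2). With very high probability,

$$|t_k-z^2|\,\frac{|K_k(z,\bar z)|}{K_k}\le K_k^{-1}+|z|^2y_k+\frac wn\lesssim\frac wn+y_k.$$

Since $|t_k-z^2|=|\sqrt{t_k}-z|\,|\sqrt{t_k}+z|\ge|z|\,|\operatorname{Im}z|$, we conclude that $\mathbb E|\tau|\lesssim w/(n|\operatorname{Im}z|)$. By Jensen's inequality, the third term of (7.6) is bounded in $L^1$ by the right-hand side of (4.7). This completes the proof of Lemma 4.5. ∎

## 8 Computation of the Bias

*Proof of (4.3).* We use the exact mean eigenvalue densities. Let $\mathfrak g_m$ be a Gamma variable with shape $m$ and scale one, and put $P_m(t):=\mathbb P(\mathfrak g_m>nt)$. For $\beta=2$, Ginibre's formula [15] reads

$$\mathbb EL(f)=\frac n\pi\int f(z)P_n(|z|^2)\,d^2z.\tag{8.1}$$

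For $\beta=1$, write $z=x+iy$. The densities of the non-real eigenvalues [11] and of the real eigenvalues [12] give

$$\begin{aligned}\mathbb EL(f)={}&\frac n\pi\int f(z)\big(1-v(\sqrt n\,y)\big)P_{n-1}(|z|^2)\,d^2z+\sqrt{\frac n{2\pi}}\int_{\mathbb R}f(x)P_{n-1}(x^2)\,dx\\&+\frac12\,\mathbb E\big[(f(\varrho_n)+f(-\varrho_n))\mathbf 1\{\varrho_{n-1}\le\varrho_n\}\big].\end{aligned}\tag{8.2}$$

Here $\varrho_{n-1},\varrho_n>0$ are independent, $n\varrho_m^2$ is chi-squared with $m$ degrees of freedom, and

$$v(y):=1-\sqrt{2\pi}\,|y|e^{2y^2}\operatorname{erfc}(\sqrt2|y|)=\int_0^\infty te^{-2|y|t-t^2/2}\,dt.$$

The last expression shows that

$$0\le v(y)\le\frac1{4y^2},\qquad\lim_{|y|\to\infty}y^2v(y)=\frac14,\qquad\frac n\pi\int_{\mathbb R}v(\sqrt n\,y)\,dy=\sqrt{\frac n{2\pi}}.\tag{8.3}$$

We begin with the term common to both symmetry classes. Let $F(t):=\pi^{-1}\int_{|z|^2<t}f$. Then $F'=O(r)$, and by Green's formula

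$$F''(t)=\frac1{4\pi t}\int_{|z|^2<t}\Delta f.$$

This function is bounded and has Lipschitz constant $O(1/r)$. For $m\in\{n-1,n\}$, Taylor expansion at $t=1$ gives

$$\frac n\pi\int f(z)P_m(|z|^2)\,d^2z=n\,\mathbb EF(\mathfrak g_m/n)=\frac n\pi\int_{\mathbb D}f+\frac1{8\pi}\int_{\mathbb D}\Delta f+O\Big(r+\frac1{r\sqrt n}\Big).\tag{8.4}$$

Since $\int_{\mathbb D}\Delta f\to\int_{\mathbb H}\Delta g$, this proves (4.3) for $\beta=2$.

Let $\beta=1$ and $\alpha=\infty$. Then $f$ vanishes on $\mathbb R$ for large $n$. By (8.3), the term of (8.2) that contains $v$ is $O(r^2/\theta^2)=o(1)$. So (4.3) again follows from (8.4).

Finally, let $\beta=1$ and $\alpha\in\mathbb R$. The functions $u\mapsto f(1+ru)$ converge in $C^2$ to $g(u-i\alpha)$, with uniformly bounded supports. We have $\mathbb E|\varrho_n-1|\lesssim n^{-1/2}=o(r)$ and $\mathbb P(\varrho_{n-1}\le\varrho_n)\to1/2$. Hence the last line of (8.2) converges to $g(-i\alpha)/4$.

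By (8.3) and symmetry in $y$, the first line of (8.2) equals the left-hand side of (8.4) with $m=n-1$, plus $J_1+J_2$, where

$$J_1:=-\frac n{2\pi}\iint\big(f(x+iy)+f(x-iy)-2f(x)\big)\,v(\sqrt n\,y)\,P_{n-1}(x^2+y^2)\,dx\,dy,$$

$$J_2:=\frac n\pi\iint f(x)\,v(\sqrt n\,y)\big(P_{n-1}(x^2)-P_{n-1}(x^2+y^2)\big)\,dx\,dy.$$

The function $P_{n-1}$ decreases from $1$ to $0$, and $f(x)$ vanishes unless $|x-1|\lesssim r$. So

$$\int_{\mathbb R}|f(x)|\big(P_{n-1}(x^2)-P_{n-1}(x^2+y^2)\big)\,dx\lesssim\min\{r,y^2\}.$$

By (8.3), $|J_2|\lesssim\int\min\{r,y^2\}\,y^{-2}\,dy\lesssim\sqrt r$.

In $J_1$, substitute $x=1+rx'$ and $y=ry'$. The new integrand is bounded by $C\min\{1,|y'|^{-2}\}\mathbf 1_{|x'|\le C}$. Since $r\sqrt n\to\infty$, for almost every $(x',y')$ we have

$$nr^2\,v(\sqrt n\,ry')\to\frac1{4y'^2},\qquad P_{n-1}(x^2+y^2)\to\mathbf 1_{x'<0}.$$

By dominated convergence, $J_1$ tends to the last term of (2.6). This proves (4.3) and completes the proof of Proposition 4.2. ∎
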